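\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmLSM}{Theorem (Lawler \& Sokal; Montenegro)}
\newtheorem*{thmCW}{Theorem (Chen \& Wang)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title[Optimal Cheeger inequalities for symmetric forms]{Optimal Cheeger inequalities for general symmetric forms and comparison with birth-death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For general, possibly unbounded, symmetric forms we prove the Cheeger inequality $\lambda_1\ge (k^{(1/2)})^2/2$, where $k^{(1/2)}$ is the weighted isoperimetric constant normalized by $\pi(A)\pi(A^c)$ (Theorem 1.1). The constant $1/2$ is optimal. The estimate improves those of Lawler and Sokal (1988), Chen and Wang (2000) and Montenegro (2007). For bounded forms we then find the best lower bound of the first eigenvalue under an arbitrary concave isoperimetric profile: it is given by explicit birth-death chains (Theorem 1.2). This determines the least spectral gap of a reversible Markov chain with Cheeger constant $k\le1$, which equals $k^2/2+k^4/8-k^6/16+O(k^8)$ (Theorem 1.3).
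\end{abstract}

\maketitle

\section{Introduction}

Cheeger's inequality \cite{Ch} bounds the first eigenvalue of a Laplacian from below by an isoperimetric constant. Lawler and Sokal \cite{LS} proved it for bounded jump processes, and Chen and Wang \cite{CW} for symmetric forms that need not be bounded. For the spectral gap these papers use two isoperimetric constants. The optimal inequality is known for the smaller one. Our first aim is to find it for the larger one, and our second is to do the same for every concave isoperimetric profile.

Let $(E,\mathcal E,\pi)$ be a probability space containing a set of measure strictly between $0$ and $1$. Given a symmetric measure $J$ on $E\times E$ and a measure $K$ on $E$, put
\[
D(f,g)=\frac12\int J(\dd x,\dd y)\,(f(x)-f(y))(g(x)-g(y))+\int K(\dd x)f(x)g(x)
\]
and
\begin{equation}
\lambda_0=\inf\{D(f,f):\pi(f^2)=1\},\qquad
\lambda_1=\inf\{D(f,f):\pi(f)=0,\ \pi(f^2)=1\}.
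\end{equation}
In statements about the spectral gap $\lambda_1$ we always take $K=0$. The two Cheeger constants are
\begin{equation}
k=\inf_{0<\pi(A)<1}\frac{J(A\times A^c)}{\pi(A)\pi(A^c)},\qquad
k'=\inf_{0<\pi(A)<1}\frac{J(A\times A^c)}{\pi(A)\wedge\pi(A^c)}.
\end{equation}
They satisfy $k'\le k\le 2k'$, and an indicator as test function gives $\lambda_1\le k$. On a weighted graph, $k$ is the minimum normalized cut of \cite{SM}. We say that the form is \emph{bounded by $M$} if
\begin{equation}\label{bdd}
J(A\times E)+K(A)\le M\pi(A),\qquad A\in\mathcal E.
\end{equation}
The form of a reversible Markov kernel is bounded by $1$.

\begin{thmLSM}
If the form is bounded by $M$, then $\lambda_1\ge \kappa k^2/(8M)$, where $\kappa\ge1$ is a universal constant \cite{LS}. For a finite irreducible reversible Markov chain \cite[Corollary 4.3]{Mo},
\begin{equation}\label{mont}
\lambda_1\ge 2\Big(1-\sqrt{1-k^2/4}\,\Big)\ge k^2/4 .
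\end{equation}
\end{thmLSM}

For unbounded forms, Chen and Wang fix a symmetric measurable function $r:E\times E\to[0,\infty)$, set $J^{(\alpha)}=\one_{\{r>0\}}r^{-\alpha}J$, and require
\begin{equation}\label{norm}
J^{(1)}(A\times E)\le\pi(A),\qquad A\in\mathcal E.
\end{equation}
For a jump process with total rates $q(x)$, the choice $r(x,y)=q(x)\vee q(y)$ is admissible. The quantities $\lambda_1^{(\alpha)}$, $k^{(\alpha)}$ and $k'^{(\alpha)}$ are defined with $J^{(\alpha)}$ in place of $J$.

\begin{thmCW}
Under \eqref{norm} we have \cite[Theorem 1.2]{CW}
\begin{align}
\lambda_1&\ge \frac{(k^{(1/2)})^2}{\Big(\sqrt2+\sqrt{2-\lambda_1^{(1)}}\,\Big)^2},\label{cw1}\\
\lambda_1&\ge \frac{(k'^{(1/2)})^2}{1+\sqrt{1-(k'^{(1)})^2}}.\label{cw2}
\end{align}
\end{thmCW}

The later inequalities for unbounded graph Laplacians in \cite{BKW,KM} are formulated through intrinsic metrics. Like \eqref{cw2}, they normalize the boundary by $\pi(A)$. To our knowledge, \eqref{mont} and \eqref{cw1} are the best published bounds in terms of $k$ and $k^{(1/2)}$, and on general state spaces the bound $k^2/8$ is still the one quoted \cite[Theorem 1.4.4]{Qin}. Here is our first result.

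\begin{theorem}\label{t1}
Let $K=0$ and let \eqref{norm} hold. Then
\begin{equation}\label{main}
\lambda_1\ge \tfrac12\big(k^{(1/2)}\big)^2 .
\end{equation}
The constant $1/2$ cannot be increased, even among the forms with a prescribed value of $k^{(1)}\in(0,1]$.
\end{theorem}

The bound \eqref{main} is always at least as large as \eqref{cw1}. The two agree only when $\lambda_1^{(1)}=2$ or both vanish, and the gain is a factor $4$ when $\lambda_1^{(1)}=0$. The bound \eqref{cw2} is optimal in its own variables \cite[Example 4.6]{CW} and does not follow from \eqref{main}. However, when $k'^{(1)}=0$ it is improved by the factor $(k^{(1/2)}/k'^{(1/2)})^2\in[1,4]$. For the critical birth-death process of \cite[Example 4.5]{CW}, Theorem \ref{t1} gives the exact gap, while \eqref{cw1} and \eqref{cw2} miss it for every choice of $r$ (Example \ref{ex2}).

If the form is bounded by $M$, we may take $r\equiv M$ and obtain
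\begin{equation}\label{mainb}
\lambda_1\ge \frac{k^2}{2M}.
\end{equation}
For $M=1$ this exceeds \eqref{mont} by the factor $1+\sqrt{1-k^2/4}$. It also beats the Lawler--Sokal bound whatever the true value of $\kappa$, since $\kappa\le3$ (see the end of Section 2).

For bounded forms one can ask for more than the best constant, namely the best function of $k$, or of a whole isoperimetric profile. By scaling, let $M=1$. A \emph{profile} is a concave function $I$ on $[0,1]$ with $I(0)=0$ and $0<I(t)\le t$ for $0<t<1$, which is of one of two types:
\begin{itemize}
\item \emph{type $0$}: $I$ is nondecreasing. We then put $T_0=(0,1]$.
\item \emph{type $1$}: $I(t)=I(1-t)$. We then put $T_1=(0,1)$.
\end{itemize}
Profiles are continuous. For a profile of type $\nu$, we call a finite sequence $t_1<\dots<t_n$ $(n\ge1)$ in $T_\nu$ \emph{tight} if
\begin{equation}\label{tight}
t_{i+1}-t_i=I(t_i)+I(t_{i+1}),\qquad 1\le i<n,
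\end{equation}
and if, in the case $\nu=0$, also $t_n=1$.

A tight sequence defines a birth-death chain, which we call a \emph{model chain}. Its states are the intervals into which the points $t_i$ cut $(0,1]$, and $\pi$ is their length. Two states with common endpoint $t_i$ are joined with weight $J=I(t_i)$. The last state has killing weight $I(1)$, which is zero for type $1$, and there is no other killing. Put
\begin{equation}
\Lambda_\nu(I)=\inf\{\lambda_\nu\text{ of the model chain of }(t_i):\ (t_i)\text{ tight}\}.
\end{equation}
In \eqref{tight} each point determines its neighbours. So the model chains of type $0$ are truncations of a single chain, and those of type $1$ are truncations of the chains in a one-parameter family.

\begin{theorem}\label{t2}
Let $I$ be a profile of type $\nu\in\{0,1\}$, and let $K=0$ if $\nu=1$. Suppose that the form is bounded by $1$ and that
\begin{equation}\label{iso}
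J(A\times A^c)+K(A)\ge I(\pi(A)),\qquad A\in\mathcal E .
\end{equation}
Then $\lambda_\nu\ge\Lambda_\nu(I)$. Every model chain satisfies these hypotheses, so the bound is the best possible for every $I$.
\end{theorem}

This is a discrete counterpart of the comparison theorems obtained by symmetrization in geometry, such as those of \cite{BM}. A lower bound for $\lambda_1$ in terms of a whole profile was given in \cite[Corollary 4.2]{Mo}. Being optimal, Theorem \ref{t2} contains the bounded case of \cite[Theorem 1.1]{CW} and of \eqref{cw2}, which correspond to $I(t)=ht$ and $I(t)=k'(t\wedge(1-t))$. The profile $kt(1-t)$ leads to our last result.

\begin{theorem}\label{t3}
For $0<k\le1$, let $F(k)$ be the infimum of $\lambda_1$ over all forms that are bounded by $1$ and have Cheeger constant $k$. Then $F(k)=\Lambda_1(I)$ with $I(t)=kt(1-t)$, and
\begin{equation}\label{Fb}
\frac{k^2}{2}<1-\frac{2-k^2}{\sqrt{4+k^4}}\le F(k)\le\frac{4k^2(2+k^2)}{16+4k^2+k^4}<1-\sqrt{1-k^2}.
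\end{equation}
In particular, $F(k)=k^2/2+k^4/8-k^6/16+O(k^8)$ as $k\to0$.
\end{theorem}

Thus the constant in \eqref{mainb} is also optimal as $k\to0$. Moreover, $k'$ cannot be replaced by $k$ in the inequality $\lambda_1\ge1-\sqrt{1-k'^2}$, for any $k\in(0,1]$. At $k=1$, \eqref{Fb} gives $0.552<F(1)<0.572$.

Theorem \ref{t3} covers every space that is not a finite union of atoms. Indeed, if the form is bounded by $1$ and $k>1$, then every set of positive measure has measure at least $1-1/k$, so there are at most $k/(k-1)$ atoms. We do not determine the optimal function in this remaining range $1<k\le2$. There \eqref{mainb} still applies, and it is an equality at $k=2$. Nor do we have an analogue of Theorem \ref{t2} for unbounded forms.

Theorem \ref{t1} is proved in Section 2, apart from the sharpness assertion. Section 3 contains the comparison argument for Theorem \ref{t2}. In Section 4 we estimate the gap of the model chains and deduce Theorem \ref{t3}. The last section treats two Markov chains, the first of which gives the sharpness in Theorem \ref{t1}.

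\section{Proof of Theorem 1.1}

We follow the scheme of \cite{LS,CW}, which combines a co-area formula with the Cauchy--Schwarz inequality. Those papers apply it to $(f+c)^2$ for one well-chosen constant $c$. We use instead the average of $\frac12(f-c)|f-c|$ over a random $c$ having the same law as $f$. The following identity is the reason for this choice.

\begin{lemma}\label{l21}
Let $f$ be bounded with $\pi(f)=0$. Put $p(s)=\pi(f\le s)$ and $g(s)=\pi(|f-s|)$. Then
\[
4\int_\R g(s)\,p(s)(1-p(s))\,\dd s=\pi\big(g(f)^2\big)+\pi(f^2).
\]
\end{lemma}

\begin{proof}
Choose $R\ge\sup|f|$. The function $g$ is convex and Lipschitz, $g'=2p-1$ almost everywhere, and $g(\pm R)=R$. Since $\int_{-R}^R|a-s|\,\dd s=R^2+a^2$ for $|a|\le R$, we have
\begin{equation}\label{21}
\int_{-R}^R g\,\dd s=R^2+\pi(f^2).
\end{equation}
Next, integrate the equality $g(f(x))^2=R^2-\int_{f(x)}^R2gg'\,\dd s$ with respect to $\pi$. Using $2p=1+g'$ and $\int_{-R}^Rgg'\,\dd s=0$, we find
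\begin{equation}\label{22}
\pi\big(g(f)^2\big)=R^2-\int_{-R}^R2p\,gg'\,\dd s=R^2-\int_{-R}^Rg\,(g')^2\,\dd s .
\end{equation}
Finally, $4p(1-p)=1-(g')^2$ almost everywhere, and this function vanishes outside $[-R,R]$. The assertion follows from \eqref{21} and \eqref{22}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
a) Let $f$ be bounded, with $\pi(f)=0$ and $V:=\pi(f^2)>0$. Take $p$ and $g$ as in Lemma \ref{l21}, put $W=\pi(g(f)^2)>0$, and let $\varphi$ be a primitive of $g$. Set
\[
S=\frac12\int J^{(1/2)}(\dd x,\dd y)\,\big|\varphi(f(x))-\varphi(f(y))\big|.
\]
The measure $J^{(1/2)}=\sqrt r\,J^{(1)}$ is symmetric and $\sigma$-finite. By Tonelli's theorem and Lemma \ref{l21},
\begin{equation}\label{23}
S=\int_\R g(s)\,J^{(1/2)}\big(\{f\le s\}\times\{f>s\}\big)\,\dd s
\ge \frac{k^{(1/2)}}4\,(W+V)\ge\frac{k^{(1/2)}}2\sqrt{WV}.
\end{equation}
On the other hand, $g$ is convex and nonnegative, so
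\[
|\varphi(a)-\varphi(b)|\le|a-b|\,\frac{g(a)+g(b)}2\le|a-b|\Big(\frac{g(a)^2+g(b)^2}2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{norm} now give
\begin{equation}\label{24}
S^2\le D(f,f)\cdot\frac12\int J^{(1)}(\dd x,\dd y)\,\frac{g(f(x))^2+g(f(y))^2}2\le\frac12\,D(f,f)\,W.
\end{equation}
Comparing \eqref{23} with \eqref{24}, we obtain $D(f,f)\ge\frac12(k^{(1/2)})^2V$.

b) For $f\in L^2(\pi)$, apply a) to $f_n-\pi(f_n)$, where $f_n=(-n)\vee(f\wedge n)$. We have $D(f_n,f_n)\le D(f,f)$, and the variance of $f_n$ tends to that of $f$. This proves \eqref{main}. For the sharpness, see Example \ref{ex1}.
\end{proof}

Only the level sets of $f$ enter \eqref{23}. On a finite weighted graph, therefore, some level set of a second eigenfunction has normalized cut at most $\sqrt{2\lambda_1}$.

We close the section by checking that $\kappa\le3$. By definition,
\[
\kappa=\inf_{X,Y}\,\sup_{c\in\R}\frac{\big(\E|(X+c)^2-(Y+c)^2|\big)^2}{1+c^2},
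\]
where $X,Y$ are i.i.d.\ with mean $0$ and variance $1$. By the triangle and Cauchy--Schwarz inequalities, the supremum is at most $(\E|X^2-Y^2|)^2+4(\E|X-Y|)^2$. Let $X$ be symmetric, with $X^2=1/2$ with probability $1-\delta$ and $X^2=1/2+1/(2\delta)$ with probability $\delta$. Then $\E|X^2-Y^2|=1-\delta$, and $\E|X-Y|\to1/\sqrt2$ as $\delta\to0$. Hence $\kappa\le3$.

\section{Comparison with Birth-Death Chains. Proof of Theorem 1.2}

Throughout this section $I$ is a profile of type $\nu$. Write $V_0(f)=\pi(f^2)$ and $V_1(f)=\pi(f^2)-\pi(f)^2$, and for $s,t\in[0,1]$ put
\[
G_\nu(s,t)=s\wedge t-\nu st,\qquad H(s,t)=\tfrac12\big[I(s)+I(t)-|s-t|\big]^+ .
\]
If the sets $A_j$ are nested, then
\begin{equation}\label{31}
V_\nu\Big(\sum_jm_j\one_{A_j}\Big)=\sum_{j,l}m_jm_l\,G_\nu\big(\pi(A_j),\pi(A_l)\big).
\end{equation}
Both $H(s,t)$ and $G_\nu(s,t)$ vanish when $s$ or $t$ lies outside $T_\nu$.

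We call $s<t$ in $T_\nu$ a \emph{tight pair} if $t-s=I(s)+I(t)$, that is, $s+I(s)=t-I(t)$. The function $t-I(t)$ is convex, nonnegative and zero at $0$, so it takes each positive value at most once. Thus every point has at most one tight partner to its right. It also has at most one to its left: for type $0$ because $s+I(s)$ is strictly increasing, and for type $1$ by symmetry.

\begin{lemma}\label{l31}
The model chain of a tight sequence $t_1<\dots<t_n$ is bounded by $1$ and satisfies \eqref{iso}. Let $B_i$ be the set of states to the left of $t_i$, and let $h=\sum_i\mu_i\one_{B_i}$ with $\mu\in\R^n$. Then
\begin{equation}\label{32}
D(h,h)=\sum_i\mu_i^2I(t_i)=\sum_{i,l}\mu_i\mu_lH(t_i,t_l),\qquad
V_\nu(h)=\sum_{i,l}\mu_i\mu_lG_\nu(t_i,t_l).
\end{equation}
\end{lemma}

\begin{proof}
A state $(a,b]$ carries total weight $I(a)+I(b)$. This equals $b-a$ if both endpoints belong to the sequence. For the other states it is at most $b-a$, because $I(t)\le t$ and, for type $1$, $I(t)\le1-t$. So the chain is bounded by $1$.

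Being concave with $I(0)=0$, the function $I$ is subadditive. Moreover $I(b-a)\le I(a)+I(b)$ for $a<b$. For type $0$ this follows from monotonicity, and for type $1$ from $I(b-a)=I(a+(1-b))\le I(a)+I(1-b)$. Now split a set $A$ of states into maximal runs of consecutive states. A run forming the interval $(a,b]$ contributes $I(a)+I(b)\ge I(b-a)$ to $J(A\times A^c)+K(A)$. Summing and using subadditivity gives \eqref{iso}.

The first equality in \eqref{32} is the definition of the chain. The second holds because $H(t,t)=I(t)$ and, by \eqref{tight}, $|t_l-t_i|\ge I(t_i)+I(t_l)$ for $i\ne l$. The third is \eqref{31}.
\end{proof}

The next lemma is the only place where the hypotheses on a general form are used in an essential way. It applies them to two level sets at a time.

\begin{lemma}\label{l32}
Under the hypotheses of Theorem \ref{t2}, $D(\one_A,\one_B)\ge H(\pi(A),\pi(B))$ whenever $A\subset B$.
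\end{lemma}

\begin{proof}
We have $D(\one_A,\one_B)=J(A\times B^c)+K(A)\ge0$. Put $C=B\setminus A$. By \eqref{bdd}, $D(\one_C,\one_C)=J(C\times C^c)+K(C)\le\pi(C)$. Hence, by \eqref{iso},
\begin{align*}
2D(\one_A,\one_B)&=D(\one_A,\one_A)+D(\one_B,\one_B)-D(\one_C,\one_C)\\
&\ge I(\pi(A))+I(\pi(B))-\big(\pi(B)-\pi(A)\big).\qedhere
\end{align*}
\end{proof}

We now keep the heights of the steps of a simple function fixed, and minimize over the measures of its level sets.

\begin{lemma}\label{l33}
Let $\lambda\in\R$ and $m_1,\dots,m_N>0$, and define
\[
\Phi(x)=\sum_{j,l=1}^Nm_jm_l\big[H(x_j,x_l)-\lambda G_\nu(x_j,x_l)\big],\qquad x\in[0,1]^N.
\]
Then $\Phi$ attains its minimum at a point $x$ for which $\{x_1,\dots,x_N\}\cap T_\nu$ is either empty or a tight sequence.
\end{lemma}

\begin{proof}
a) Suppose first that $I$ is strictly concave. Let $x$ be any minimizer of the continuous function $\Phi$. Let $t_1<\dots<t_n$ be its distinct coordinates in $T_\nu$, and assume $n\ge1$. With $\mu_i=\sum_{j:\,x_j=t_i}m_j>0$, we have
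\[
\Phi(x)=\Psi(t):=\sum_{i,l=1}^n\mu_i\mu_l\big[H(t_i,t_l)-\lambda G_\nu(t_i,t_l)\big].
\]
For $t_i<1$, let $p_i$ be the slope of a supporting line of $I$ at $t_i$. If $t_n=1$, put $p_n=0$. For $v\in\R^n$ set
\[
\delta_{il}=I(t_i)+I(t_l)-|t_l-t_i|,\qquad
\eta_{il}(v)=p_iv_i+p_lv_l-\operatorname{sgn}(l-i)\,(v_l-v_i).
\]
Consider the following homogeneous linear system for $v$:
\begin{enumerate}
\item[(i)] $\eta_{il}(v)=0$ for every tight pair $t_i<t_l$;
\item[(ii)] $\sum_i\mu_iv_i=0$ if $\nu=1$, and $v_n=0$ if $\nu=0$ and $t_n=1$.
\end{enumerate}

We claim that it has only the zero solution. Suppose that $v\ne0$ solves it, and let $|\varepsilon|$ be small. The points $t_i+\varepsilon v_i$ stay in $T_\nu$ and keep their order. Moving every coordinate of $x$ that equals $t_i$ to $t_i+\varepsilon v_i$ shows that $\Psi(t+\varepsilon v)\ge\Psi(t)$. By concavity,
\begin{equation}\label{33}
H(t_i+\varepsilon v_i,t_l+\varepsilon v_l)\le\tfrac12\big[\delta_{il}+\varepsilon\eta_{il}(v)\big]^+ .
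\end{equation}
There is equality at $\varepsilon=0$, and the inequality is strict when $i=l$ and $\varepsilon v_i\neq0$.

The right side of \eqref{33} is affine in $\varepsilon$ near $0$. This is clear if $\delta_{il}\ne0$. If $\delta_{il}=0$, the pair is tight and $\eta_{il}(v)=0$ by (i). The sum
\[
\sum_{i,l}\mu_i\mu_l\,G_\nu(t_i+\varepsilon v_i,t_l+\varepsilon v_l)
=\sum_{i,l}\mu_i\mu_l\,(t_{i\wedge l}+\varepsilon v_{i\wedge l})-\nu\Big(\sum_i\mu_i(t_i+\varepsilon v_i)\Big)^2
\]
is also affine in $\varepsilon$, by (ii). Therefore $\Psi(t+\varepsilon v)+\Psi(t-\varepsilon v)<2\Psi(t)$ for small $\varepsilon\ne0$. This contradiction proves the claim.

So the system has at least $n$ equations. There are at most $n-1$ tight pairs, since each of $t_1,\dots,t_{n-1}$ has at most one partner to its right, and (ii) is at most one equation. Hence there are exactly $n-1$ tight pairs, and the equation in (ii) is present. For $\nu=0$ the latter means $t_n=1$. Each of $t_1,\dots,t_{n-1}$ now has a partner to its right, and these partners are distinct. The partner of $t_{n-1}$ must be $t_n$, that of $t_{n-2}$ must then be $t_{n-1}$, and so on. Thus the sequence is tight.

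b) For a general profile and $0<\theta<1$, let $I_\theta=(1-\theta)I+\theta I_*$, where $I_*(t)=t-t^2/2$ for $\nu=0$ and $I_*(t)=t(1-t)$ for $\nu=1$. This is a strictly concave profile of type $\nu$, and the corresponding functions $\Phi_\theta$ converge uniformly to $\Phi$ as $\theta\to0$. Let $x^\theta$ minimize $\Phi_\theta$, and let $t_1^\theta<\dots<t_n^\theta$ be its distinct coordinates in $T_\nu$.

Pass to a sequence $\theta\to0$ along which $n$ is constant, $x^\theta\to x$ and $t_i^\theta\to t_i$. Then $x$ minimizes $\Phi$, and $\{x_j\}\cap T_\nu=\{t_i\}\cap T_\nu$. By a), the limits $t_1\le\dots\le t_n$ satisfy \eqref{tight}, and $t_n=1$ if $\nu=0$ and $n\ge1$. The $t_i$ lying in $T_\nu$ have consecutive indices, and they are distinct because $I>0$ on $T_\nu$. If there are any, they form a tight sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The last assertion is contained in Lemma \ref{l31}. Put $\lambda=\Lambda_\nu(I)$. We must show that $D(f,f)\ge\lambda V_\nu(f)$ for $f\in L^2(\pi)$. By \eqref{bdd}, $D(f,f)\le2\pi(f^2)$, so it suffices to consider simple functions. We may also assume $f\ge0$, by passing to $|f|$ if $\nu=0$ and adding a constant if $\nu=1$. Then $f=\sum_jm_j\one_{A_j}$ with $m_j>0$ and nested sets $A_j$. By Lemma \ref{l32} and \eqref{31},
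\[
D(f,f)-\lambda V_\nu(f)\ge\Phi\big(\pi(A_1),\dots,\pi(A_N)\big)\ge\min\Phi .
\]
Take the minimizer given by Lemma \ref{l33}. If it has no coordinate in $T_\nu$, then $\min\Phi=0$. Otherwise, by \eqref{32}, $\min\Phi=D(h,h)-\lambda V_\nu(h)$ for a function $h$ on a model chain. This is nonnegative by the definition of $\Lambda_\nu(I)$.
\end{proof}

\section{Spectral Gap of the Model Chains. Proof of Theorem 1.3}

Let $0<k\le1$ and $I(t)=kt(1-t)$. We first pass to the dual problem with Dirichlet boundary conditions, a standard step for birth-death chains (see \cite{C10}).

\begin{lemma}\label{l41}
The model chain of a tight sequence $(t_i)$ has spectral gap
\[
\lambda_1=\inf_L\ \int_0^1(L')^2\,\dd t\Big/\sum_i\frac{L(t_i)^2}{I(t_i)},
\]
where $L$ runs over the Lipschitz functions with $L(0)=L(1)=0$ that do not vanish at every $t_i$.
\end{lemma}

\begin{proof}
The matrices $C=\operatorname{diag}(I(t_i))$ and $G=(G_1(t_i,t_l))$ are positive definite. Every function on the chain is a constant plus some $\sum_i\mu_i\one_{B_i}$. By \eqref{32}, $\lambda_1$ is therefore the largest $\lambda$ with $C\ge\lambda G$, or equivalently with $G^{-1}\ge\lambda C^{-1}$.

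For $z=G\mu$, the function $L=\sum_l\mu_lG_1(\cdot,t_l)$ is the piecewise linear interpolation of the values $L(t_i)=z_i$ and $L(0)=L(1)=0$. Since $L'=\sum_l\mu_l(\one_{(0,t_l)}-t_l)$, we have $\int(L')^2\,\dd t=\langle\mu,G\mu\rangle=\langle z,G^{-1}z\rangle$. It remains to recall that linear interpolation minimizes $\int(L')^2\,\dd t$.
\end{proof}

To $t\in(0,1)$ we attach the \emph{cell} $[t_-,t_+]\subset(0,1)$, where $t_\pm=t\pm c$ and $c=I(t)$. Relation \eqref{tight} says that consecutive cells are adjacent. For $0<\varepsilon<1$ let
\[
w(t)=\frac{(1+\varepsilon)(1-2t)}{2t(1-t)},
\]
the logarithmic derivative of $(t(1-t))^{(1+\varepsilon)/2}$. The case $\varepsilon=0$ corresponds to the test function $\sqrt{t(1-t)}$ of \cite{Mo}. In the continuous setting, $t(1-t)$ is the isoperimetric profile of the logistic law, whose spectral gap is $1/4$ \cite{BBC}. Put $\gamma=k^2/4$ and
\begin{align*}
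P(s)&=1-\varepsilon+\varepsilon s+\varepsilon\gamma s^2,\\
Q(s)&=1-(1-\varepsilon)^2\gamma+(1+\varepsilon^2)\gamma s+\varepsilon^2\gamma^2s^2,\\
\Theta(s)&=2\gamma(1+\varepsilon)\,P(s)/Q(s),\qquad 0\le s\le1 .
\end{align*}

\begin{lemma}\label{l42}
For every $0<\varepsilon<1$ we have $\min\Theta\le\Lambda_1(I)\le\max\Theta$.
\end{lemma}

\begin{proof}
a) We begin with a single cell. Write
\begin{gather*}
s=4t(1-t),\qquad y=k(t-1/2),\qquad d_\pm=1\mp2y-\gamma s,\\
\alpha=1+\varepsilon\gamma s,\qquad\beta=(1-\varepsilon)y .
\end{gather*}
Then $y^2=\gamma(1-s)$, $|\beta|<\alpha$, and $4t_\pm(1-t_\pm)=sd_\pm$, so that $d_\pm>0$. Substitution gives
\begin{equation}\label{41}
cw(t_\pm)=-(1+\varepsilon)\frac{y\pm\gamma s}{d_\pm},\qquad
1\mp cw(t_\pm)=\frac{\alpha\mp\beta}{d_\pm}>0 .
\end{equation}
Consequently,
\begin{equation}\label{42}
\frac{cw(t_-)}{1+cw(t_-)}-\frac{cw(t_+)}{1-cw(t_+)}
=2(1+\varepsilon)\,\frac{\gamma s\alpha+y\beta}{\alpha^2-\beta^2}=\Theta(s).
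\end{equation}
If $1+cu>0$, the minimum over $x$ of $(z-x)^2/c+ux^2$ is $uz^2/(1+cu)$, attained at $x=z/(1+cu)$. Apply this on each half of the cell, with $z=L(t)$ and $u=\mp w(t_\pm)$. By \eqref{42}, every Lipschitz function $L$ satisfies
\begin{equation}\label{43}
\int_{t_-}^{t_+}(L')^2+w(t_-)L(t_-)^2-w(t_+)L(t_+)^2\ge\Theta(s)\,\frac{L(t)^2}{I(t)} .
\end{equation}
Equality holds if $L$ is linear on each half of the cell and
\begin{equation}\label{44}
L(t)=(1+cw(t_-))\,L(t_-)=(1-cw(t_+))\,L(t_+).
\end{equation}

b) Take a tight sequence and a function $L$ as in Lemma \ref{l41}. Let $[a,b]$ be the union of the cells of the sequence. Since $aw(a)\le1$ and $-(1-b)w(b)\le1$, we have
\[
\int_0^a(L')^2\ge\frac{L(a)^2}a\ge w(a)L(a)^2,\qquad
\int_b^1(L')^2\ge\frac{L(b)^2}{1-b}\ge-w(b)L(b)^2 .
\]
When \eqref{43} is summed over the cells, the terms at the inner endpoints cancel. We obtain $\int_0^1(L')^2\ge(\min\Theta)\sum_iL(t_i)^2/I(t_i)$, and the lower bound follows from Lemma \ref{l41}.

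c) The maps $t\mapsto t\pm I(t)$ are increasing homeomorphisms of $[0,1]$. Hence there is a sequence $(\tau_i)_{i\in\mathbb Z}$ in $(0,1)$ satisfying \eqref{tight}. Its limits as $i\to\mp\infty$ are zeros of $I$, so they are $0$ and $1$, and its cells cover $(0,1)$. Let $L$ be the positive continuous function on $(0,1)$ with $L(\tau_0)=1$ that is linear on each half cell and satisfies \eqref{44} in each cell.

Put $U(t)=L(t)^2/(t(1-t))$. For the cell of $t=\tau_i$, \eqref{41} and \eqref{44} give
\[
\frac{U(t_+)}{U(t_-)}=\Big(\frac{\alpha+\beta}{\alpha-\beta}\Big)^2\frac{d_+}{d_-}.
\]
As $t\to1$, the right side converges to a limit that is at most
\[
\Big(\frac{2+k}{2-k}\Big)^2\,\frac{1-k}{1+k}=\frac{4-3k^2-k^3}{4-3k^2+k^3}<1 .
\]
Replacing $t$ by $1-t$ inverts that expression. So $U$ tends to $0$ along the endpoints of the cells, in both directions.

Let $[a,b]$ be the union of the cells of $\tau_{-n},\dots,\tau_n$, with $n$ so large that $a<1/2<b$. Let $L_n$ equal $L$ on $[a,b]$, vanish at $0$ and $1$, and be linear on $[0,a]$ and on $[b,1]$. We have equality in \eqref{43} in each cell, and $w(a)\ge0\ge w(b)$. Therefore
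\[
\int_0^1(L_n')^2\le(\max\Theta)\sum_{|i|\le n}\frac{L(\tau_i)^2}{I(\tau_i)}+U(a)+U(b).
\]
The sum is at least $1/I(\tau_0)$. Applying Lemma \ref{l41} and letting $n\to\infty$, we get $\Lambda_1(I)\le\max\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
a) Theorem \ref{t2} gives $F(k)\ge\Lambda_1(I)$. Every model chain has Cheeger constant at least $k$ by Lemma \ref{l31}, and the set $B_1$ has ratio exactly $k$. Hence $F(k)=\Lambda_1(I)$.

b) Choose $\varepsilon\in(0,1)$ with $\varepsilon=\gamma(1-\varepsilon^2)$, and put
\[
\rho=\frac{1-\varepsilon^2}{1+\varepsilon^2}=\frac1{\sqrt{1+4\gamma^2}} .
\]
Then $Q(0)=(1+\varepsilon^2)/(1+\varepsilon)$. The constant and linear terms of $P-\rho Q$ vanish, and
\[
P(s)-\rho Q(s)=\varepsilon\gamma(1-\rho\varepsilon\gamma)s^2\ge0 .
\]
By Lemma \ref{l42},
\[
F(k)\ge2\gamma(1+\varepsilon)\rho=\frac{2\varepsilon(1+\varepsilon)}{1+\varepsilon^2}=1-(1-2\gamma)\rho=1-\frac{2-k^2}{\sqrt{4+k^4}} .
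\]
This exceeds $2\gamma=k^2/2$, because $\rho<1$ and $2\gamma<1$.

c) Now choose $\varepsilon=\gamma/(1+\gamma)$, so that $\varepsilon=\gamma(1-\varepsilon)$, and put $\rho=1/(1+\varepsilon\gamma)$. The quadratic $P-\rho Q$ is convex. It vanishes at $s=1$, where $P=1+\varepsilon\gamma$ and $Q=(1+\varepsilon\gamma)^2$. It vanishes at $s=0$ too, since $P(0)/\rho=1-\varepsilon+\varepsilon^2=Q(0)$. So $P\le\rho Q$ on $[0,1]$, and Lemma \ref{l42} yields
\[
F(k)\le\frac{2\gamma(1+\varepsilon)}{1+\varepsilon\gamma}=\frac{2\gamma(1+2\gamma)}{1+\gamma+\gamma^2}=\frac{4k^2(2+k^2)}{16+4k^2+k^4}.
\]
This is smaller than $2\gamma(1+\gamma)=k^2/2+k^4/8$, which is smaller than $1-\sqrt{1-k^2}$. Finally, the bounds in b) and c) both have the expansion $2\gamma+2\gamma^2-4\gamma^3+O(\gamma^4)$.
\end{proof}

\section{Spectral Gap for Markov Chains}

On two points of mass $1/2$ with $J(0,1)=1/2$ and $r\equiv1$, we have $k=\lambda_1=2$, so \eqref{main} and \eqref{mainb} are equalities. In view of \eqref{cw1} and \eqref{cw2}, one might expect a correction term involving $k^{(1)}$ to improve \eqref{main} elsewhere. The first example rules this out for $k^{(1)}\le1$ and completes the proof of Theorem \ref{t1}.

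\begin{example}\label{ex1}
Let $0<b\le1$ and $0<\varepsilon\le1/4$. On $E=\{0,1,2\}$ take $\pi=(1/2-\varepsilon,\,1/2,\,\varepsilon)$, $J(0,2)=0$, and
\[
J(0,1)=\tfrac12-\varepsilon,\quad r(0,1)=1,\qquad J(1,2)=\frac{4\varepsilon(1-\varepsilon)}b,\quad r(1,2)=\frac4{b^2}.
\]
Then \eqref{norm} holds, $k^{(1)}=b$, and $\lambda_1\le(\frac12+\varepsilon)(k^{(1/2)})^2$.
\end{example}

\begin{proof}
We have $J^{(1)}(1,2)=b\varepsilon(1-\varepsilon)\le\varepsilon$, which gives \eqref{norm}, and $J^{(1/2)}(1,2)=2\varepsilon(1-\varepsilon)$. For $A=\{0\},\{1\},\{2\}$, the ratios defining $k^{(1/2)}$ are $2/(1+2\varepsilon)$, $2+4\varepsilon-8\varepsilon^2$ and $2$. So $k^{(1/2)}=2/(1+2\varepsilon)$. For $k^{(1)}$ the first two ratios are at least $1$ and the third is $b$. The test function $\one_{\{0\}}$ gives $\lambda_1\le2/(1+2\varepsilon)=(\frac12+\varepsilon)(k^{(1/2)})^2$.
\end{proof}

The second example is the critical case of \cite[Example 4.5]{CW}, where it serves as a test for the existence of a gap. The value of the gap also follows from Hardy's inequality. Our point is that an isoperimetric bound now reaches it.

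\begin{example}\label{ex2}
Consider the birth-death process on $\mathbb Z_+$ with rates $a_i=b_i=i^2$ for $i\ge1$ and $b_0=1$. For a suitable $r$, Theorem \ref{t1} gives the exact value $\lambda_1=1/4$. For every admissible $r$, the bound \eqref{cw1} is at most $1/16$ and the bound \eqref{cw2} is less than $0.22$.
\end{example}

\begin{proof}
Put $S_i=\sum_{j\ge i}j^{-2}$ and $Z=1+S_1<8/3$. Then $\pi_0=1/Z$, and for $i\ge1$ we have $\pi_i=1/(Zi^2)$ and $J(i-1,i)=1/Z$.

a) Take $r(i-1,i)=2(i-1/8)^2$. The function $(1-x/8)^{-2}+(1+7x/8)^{-2}$ is convex on $[0,1]$ and is at most $2$ at both ends. Taking $x=1/i$ gives \eqref{norm} at the state $i\ge1$. At the state $0$ it holds because $r(0,1)\ge1$.

Let $u_i=S_i/Z=\pi(\{i,i+1,\dots\})$. By convexity, $S_i\le\int_{i-1/2}^\infty x^{-2}\,\dd x=1/(i-1/2)$. Hence
\[
\frac1{Zu_i(1-u_i)}=\frac1{S_i}+\frac1{Z-S_i}\ge i-\frac12+\frac38,
\]
that is, $J^{(1/2)}(i-1,i)\ge u_i(1-u_i)/\sqrt2$.

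If a set $A$ separates two states $x<y$, it separates $i-1$ from $i$ for some $i$ with $x<i\le y$. So $\pi(A)\pi(A^c)\le\sum u_i(1-u_i)$, where the sum runs over all $i$ such that $A$ separates $i-1$ from $i$. Thus $k^{(1/2)}\ge1/\sqrt2$, and Theorem \ref{t1} gives $\lambda_1\ge1/4$.

b) For $f_n(i)=\sqrt{i\wedge n}$ we have $D(f_n,f_n)=(\log n)/(4Z)+O(1)$, $\pi(f_n^2)=(\log n)/Z+O(1)$ and $\pi(f_n)=O(1)$. Hence $\lambda_1\le1/4$.

c) For an arbitrary admissible $r$, put $c_i=ZJ^{(1)}(i-1,i)$. Then $c_i+c_{i+1}\le i^{-2}$ and $J^{(1/2)}(i-1,i)=\sqrt{c_i}/Z$. Since $c_i/S_i\to0$, we have $k^{(1)}=k'^{(1)}=\lambda_1^{(1)}=0$. The bound \eqref{cw1} is therefore $(k^{(1/2)})^2/8$, which is at most $\lambda_1/4=1/16$ by Theorem \ref{t1}.

Next, $k'^{(1/2)}S_i\le\sqrt{c_i}$ for $i=2,3$, and $c_2+c_3\le1/4$. So the bound \eqref{cw2} equals
\[
\frac{(k'^{(1/2)})^2}2\le\frac1{8(S_2^2+S_3^2)}<0.22 .\qedhere
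\]
\end{proof}

\end{document}
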